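\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Steady triple-deck equations on the half-plane]{Classical solutions of the steady triple-deck equations on the half-plane under a critical condition on the roughness}
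\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and uniqueness of classical solutions to the steady triple-deck equations over a wall of shape $F$. The matching condition may be imposed at any height $M\in[1,\infty]$, and the smallness required of $F$ does not depend on $M$. The theorem of Dong, Wang, Wu and Zhang needed $M<\infty$ and $\norm F_{H^2}\lesssim M^{-5/2-}$. Here smallness is required only in $\dot B^{1/3}_{\infty,1}+\dot B^{5/3}_{\infty,1}$, and a converse estimate shows that both exponents are optimal. The tools are: (1) von Mises variables, which remove the unbounded vertical drift; (2) scale-invariant bounds for an Airy kernel; (3) an exact nonlinear energy identity. The identity shows, with no smallness assumption, that Couette flow is the only decaying flow over a flat wall whose stream function is positive.
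\end{abstract}
\maketitle

\section{Introduction}

\subsection{The triple-deck equations}
In Prandtl's boundary layer theory the outer flow imposes the pressure, and an adverse pressure gradient can drive the solution into the Goldstein singularity \cite{Gol}. Triple-deck theory, developed by Stewartson \cite{Ste}, Messiter \cite{Mes} and others, lets the layer act back on the pressure. It applies near a wall defect of length ${\rm Re}^{-3/8}$ and height ${\rm Re}^{-5/8}$; derivations are given in \cite{Smi} and in the appendix of \cite{DWWZ}. Let $F(x)$ be the rescaled shape of the wall and $y$ the height above it. The viscous sublayer obeys
\begin{equation}\label{TD}
\left\{\begin{aligned}
&UU_x+VU_y+P'(x)-U_{yy}=0,\qquad U_x+V_y=0,\qquad x\in\R,\ y>0,\\
&(U,V)|_{y=0}=0,\qquad (U-y)|_{y=M}=A+F,\qquad P=|\p_x|A .
\end{aligned}\right.
\end{equation}
The displacement $A(x)$ is unknown. Matched asymptotics gives $M=\infty$, the value at $y=M$ being a limit, and a finite $M$ is a truncation of this model. We write
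\[
u=U-y,\qquad \omega=u_y,\qquad \psi=\int_0^yU\,dy'.
\]

For prescribed pressure, the steady theory goes back to Oleinik (see \cite{OS}), and separation is studied in \cite{DM,SWZ}. The unsteady triple deck is treated in \cite{IV,DG,GIM}. Less is known about \eqref{TD}. Planti\'e \cite{Pla} solved a von Mises problem of triple-deck type by a semi-discrete scheme, but did not recover the condition $V|_{y=0}=0$. For $F=0$ and $M=\infty$, Iyer and Maekawa \cite{IM} proved that a solution is the Couette flow $U=y$ if four scale-invariant quantities are small, one of them being $\norm\omega_{L^\infty}$. They left rigidity without smallness as an open problem.

The work closest to ours is that of Dong, Wang, Wu and Zhang \cite{DWWZ}. For large finite $M$ they solved \eqref{TD} in the strip $0<y<M$ under the condition
\begin{equation}\label{old}
\norm F_{H^2(\R)}\le\delta_0M^{-\frac{5+3\e}2},\qquad 0<\e\le\tfrac16 ,
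\end{equation}
where $\delta_0$ depends on $\e$. Their solution is unique in a weighted Sobolev ball whose radius is comparable to the right side of \eqref{old}. As $M\to\infty$, only the flat wall satisfies \eqref{old}. To our knowledge no existence theorem was available for $M=\infty$ and a curved wall.

\subsection{Main results}
Let $F_j=\Delta_jF$, $j\in\Z$, be the homogeneous Littlewood--Paley pieces of $F$. Put
\[
\mu_j=\min\{2^{j/3},2^{5j/3}\},\qquad
\norm F_{\cB}=\sum_{j}\mu_j\norm{F_j}_\infty,\qquad
\norm F_{\cB_\infty}=\sup_j\mu_j\norm{F_j}_\infty .
\]
Thus $\cB=\dot B^{1/3}_{\infty,1}+\dot B^{5/3}_{\infty,1}$. Since $\norm{F_j}_\infty\le C2^{-j}\norm{F'}_\infty$,
\begin{equation}\label{emb}
\norm F_{\cB}\le C\norm{F'}_\infty\le C\norm F_{H^2}.
\end{equation}

Throughout, $F$, $A$ and $P$ are continuous and grow at most polynomially. A \emph{classical solution} of \eqref{TD} is one with the following properties.
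\begin{itemize}
\item $U,U_x,U_y,U_{yy}$ are continuous on $\R\times[0,\infty)$, $V=-\psi_x$, and $P\in C^1(\R)$.
\item The pressure law holds in the form $P_j=|\p_x|A_j$ for all $j$, which makes sense for unbounded walls. The other equations hold pointwise.
\item $\omega(x,y)\to0$ as $y\to\infty$, for each $x$.
\end{itemize}

The linearization of \eqref{TD} at Couette flow is
\[
y\omega_x=\omega_{yy},\qquad \omega_y|_{y=0}=\p_x|\p_x|A,\qquad \int_0^M\omega\,dy=A+F.
\]
Let $\xi$ be the variable dual to $x$, and identify a symbol with its Fourier multiplier. Set $\kappa=(i\xi)^{1/3}$ (principal branch) and
\[
\alpha(\zeta)=\frac{\Ai(\zeta)}{\Ai'(0)},\qquad m_M(\xi)=1-|\xi|\kappa^2\int_0^M\alpha(\kappa y)\,dy .
\]
The decaying solution of the linearized system is (see \cite{Smi,DWWZ})
\begin{equation}\label{linsol}
\omega^\lin=-\sum_j\frac{\kappa^2\alpha(\kappa y)|\xi|}{m_M}F_j,\qquad A^\lin=\int_0^M\omega^\lin dy-F .
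\end{equation}
We begin with the linear estimates. In \cite{DWWZ} the non-vanishing of $m_M$ is proved for large $M$ and supported numerically for the other values.

\begin{thm}\label{T1}
For every $M\in(0,\infty]$ we have $|m_M|\ge\frac12$. If $M\ge1$, then $C^{-1}\le(1+|\xi|)^{-4/3}|m_M(\xi)|\le C$, and for Lipschitz $F$
\[
\norm{\omega^\lin}_\infty\le C\norm F_\cB,\qquad \int_0^\infty\norm{\omega^\lin(\cdot,y)}_\infty dy\le C\norm{F'}_\infty .
\]
The constant $C$ is absolute.
\end{thm}

The next theorem is our main result.

\begin{thm}\label{T2}
There are absolute constants $\e_0,\e_1,C>0$ with the following property. Let $M\in[1,\infty]$, let $F'$ be bounded and uniformly H\"older continuous, and assume $\norm F_\cB\le\e_0$.

{\rm(i)} The system \eqref{TD} has exactly one classical solution with $\norm\omega_\infty\le\e_1$, the pressure being determined up to a constant. It satisfies
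\begin{align*}
\norm\omega_\infty&\le C\norm F_\cB,& \norm{\omega-\omega^\lin}_\infty&\le C\norm F_\cB^2,\\
\norm u_\infty&\le C\norm{F'}_\infty,& \norm{A-A^\lin}_\infty&\le C\norm F_\cB\norm{F'}_\infty .
\end{align*}

{\rm(ii)} If $F$ is bounded, the constant can be chosen so that
\[
P(x)=\frac1\pi\,{\rm p.v.}\!\int_\R\frac{A'(\zeta)}{x-\zeta}\,d\zeta\qquad\text{for all }x.
\]
If moreover $F\to0$ as $x\to-\infty$, or as $x\to+\infty$, then $u,\omega,A,P\to0$ in the same limit, uniformly in $y$.

{\rm(iii)} The solutions for two such walls and the same $M$ satisfy $\norm{\omega-\tilde\omega}_\infty\le C\norm{F-\tilde F}_\cB$. The solutions for one wall and the heights $M$ and $\infty$ satisfy
\[
\norm{\omega^M-\omega^\infty}_\infty\le CM^{-1}\norm{F'}_\infty .
\]
\end{thm}

Up to the summability index, the condition on $F$ is necessary.

\begin{thm}\label{T3}
Let $M\in[1,\infty]$. If \eqref{TD} has a classical solution with $K^{-1}\le U_y\le K$, then $\norm F_{\cB_\infty}\le C_K\norm\omega_\infty$, where $C_K$ depends only on $K$.
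\end{thm}

Over a flat wall, uniqueness requires no smallness.

\begin{thm}\label{T4}
Let $M=\infty$ and $F=0$. Consider a classical solution such that $u$ and $\omega$ are bounded, $A'\in L^2(\R)$, and $P(x)\to0$, $u(x,y)\to0$ as $|x|\to\infty$ for each $y$. If $\psi>0$ for $y>0$, then $(U,V,P,A)=(y,0,0,0)$.
\end{thm}

\begin{rem}
By \eqref{emb}, Theorem \ref{T2} solves the equations of \cite{DWWZ}, upstream conditions included, whenever $\norm F_{H^2}$ is below an absolute constant. On a strip those equations are underdetermined. In \cite{DWWZ} a solution is selected by building the relation $\omega|_{y=M}=\kappa^2\alpha(\kappa M)|\p_x|A$ into the function space. We ask instead that the flow continue above $y=M$ with decaying $\omega$; their relation is the linearization of this condition. So for $M<\infty$ the two solutions have the same linear part but need not coincide, and we do not reprove the $L^2$-based bounds of \cite{DWWZ}. For $M=\infty$ no such choice arises.
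\end{rem}

\begin{rem}
Let $F=HF_*(x/L)$ with a fixed non-constant $F_*\in C_b^2(\R)$. Then $\norm{F_j}_\infty\le C|H|\min\{1,(2^jL)^{-2}\}$ for all $j$, and $\norm{F_j}_\infty\ge c|H|$ for some $2^j\approx L^{-1}$. Hence $\norm F_\cB\approx\norm F_{\cB_\infty}\approx|H|\min\{L^{-1/3},L^{-5/3}\}$. A solution therefore exists when
\[
|H|\le c\max\{L^{1/3},L^{5/3}\},
\]
and none with $K^{-1}\le U_y\le K$ exists when $|H|\ge C(F_*,K)\max\{L^{1/3},L^{5/3}\}$. These are the scalings that formal asymptotics gives for short and long humps \cite{SBJH}. Theorem \ref{T2} thus covers arbitrarily tall humps, as well as periodic walls and smoothed ramps.
\end{rem}

\begin{rem}
In the bound $\norm\omega_\infty\le C\norm F_\cB$, the $\ell^1$ sum cannot be replaced by an $\ell^p$ sum with $p>1$. Indeed, for a finite sum $F=\sum c_j\cos(2^jx+\vartheta_j)$ the phases can be chosen so that $\omega^\lin(0,0)\ge c\norm F_\cB$. Then $\omega(0,0)\ge c\norm F_\cB-C\norm F_\cB^2$.
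\end{rem}

\begin{rem}
The hypothesis $\psi>0$ holds whenever $U>0$ for $y>0$. Theorem \ref{T4} therefore answers the global rigidity question of \cite{IM} for classical flows with no separation bubble. We do not exclude solutions with a bubble.
\end{rem}

\subsection{Main difficulties and key ideas}
The power of $M$ in \eqref{old} has two sources. The first is that $V\sim-y(A+F)'$ for large $y$, so $V\omega_y$ is not a perturbation. This was pointed out in \cite{IM} and handled there by a cut-off shift of $y$. The second is that the inverse of $y\p_x-\p_y^2$ on $L^2$ of the strip costs $M^2$ at low frequencies.

We use the classical von Mises transformation, with $z=\sqrt{2\psi}$ as the vertical coordinate. The drift disappears, and $w(x,z)=\omega(x,y)$ solves
\[
zw_x-w_{zz}=\p_z\big((\sigma-1)w_z\big),
\]
where $\sigma^2-1$ is a vertical average of $w$. The nonlinearity contains no $x$-derivative. We estimate $w_z$ in a norm invariant under $(x,z)\mapsto(\lambda^3x,\lambda z)$, so no low-frequency loss occurs. As in \cite{IM,DWWZ}, the displacement is recovered from an elliptic equation of order $\frac43$. For uniqueness we prove the same estimates with slowly varying weights, in the manner of frequency envelopes. They show that every solution with small $\norm\omega_\infty$ lies in our space.

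Theorem \ref{T4} comes from multiplying the momentum equation by $U/\sqrt{2\psi}-1$. The viscous term then has a sign at any amplitude, and the pressure term becomes $P'A$, whose integral vanishes. Related weighted energy methods for the steady Prandtl equation with prescribed pressure appear in \cite{Iye,JLY,LW}.

\subsection{Notations and organization of the paper}
Unless a dependence is indicated, the constants $c,C$ in Sections 2--4 are absolute. We write $\delta_h\Phi=\Phi(\cdot+h)-\Phi$ and $\lambda_j=2^{j/3}$. The operator $\Delta_j$ is convolution in $x$ with $\varphi_j=2^j\varphi(2^j\cdot)$. Here $\hat\varphi$ is smooth, real, even, supported in $\{\frac12\le|\xi|\le2\}$, and $\sum_j\hat\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Thus
\begin{equation}\label{blockdiff}
\Phi_j(x)=\int_\R\varphi_j(h)\,\delta_h\Phi(x)\,dh .
\end{equation}
If $\norm{\delta_h\Phi}_\infty=O(1+|h|^{2/3})$, then $\Phi'=\sum_j\Phi_j'$ as distributions, because the low-frequency remainder tends to zero.

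A \emph{$j$-block} is a bounded function of $x$ with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. A symbol $n$ that is smooth for $\xi\neq0$ acts on $j$-blocks by convolution with a Schwartz function whose $L^1$ norm is at most
\begin{equation}\label{mult}
C\sup_{2^{j-2}\le|\xi|\le2^{j+2}}\big(|n(\xi)|+|\xi n'(\xi)|\big).
\end{equation}

Section 2 contains the change of variables and the nonlinear estimates. Section 3 treats the linear problem and proves Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 4. Theorem \ref{T4} is proved in Section 5, which can be read independently.

\section{Functional spaces and nonlinear estimates}

For a function $w$ of $z>0$, define
\[
Qw(z)=\frac2{z^2}\int_0^zs\,w(s)\,ds,\qquad \sigma=\sqrt{1+Qw}.
\]
Note that $Qw(z)$ is an average of $w$ over $(0,z)$.

\begin{lem}\label{Lvm}
Let $U,V,P$ have the regularity of a classical solution, with $V=-\psi_x$, $U|_{y=0}=0$ and $K^{-1}\le U_y\le K$. Put $z=\sqrt{2\psi}$ and $w(x,z)=\omega(x,y)$. Then
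\begin{equation}\label{vm}
U=z\sigma,\qquad y=\int_0^z\frac{ds}{\sigma},\qquad u=\int_0^z\frac w\sigma\,ds,
\end{equation}
and the momentum equation is equivalent to
\begin{equation}\label{beq}
b_x=\sigma w_z,\qquad\text{where }\ b(x,z)=P(x)+\int_0^zs\,w(x,s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Since $z_y=U/z$, we have $\p_z(U^2/2)=z(1+w)$. This gives $U=z\sigma$ and $z_y=\sigma$, hence \eqref{vm}, and also $b=P+U^2/2-\psi$. The $x$-derivative at fixed $z$ is $\p_x+(V/U)\p_y$. So $b_x=P'+UU_x+VU_y$, while $\sigma w_z=U_{yy}$.
\end{proof}

For bounded continuous $\Phi(x)$ and $z>0$, set
\[
[\Phi]=\int_0^\infty\norm{\delta_h\Phi}_\infty\frac{dh}{h^{3/2}},\qquad \norm\Phi_{(z)}=\norm\Phi_\infty+z^{3/2}[\Phi].
\]
The norm $\norm\cdot_{(z)}$ is submultiplicative and increases with $z$. The standard equivalence $[\Phi]\approx\sum_j2^{j/2}\norm{\Phi_j}_\infty$ (see \cite[Theorem 2.36]{BCD}) gives
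\begin{gather}
\norm{\delta_h\Phi}_\infty\le C\min\{1,|h|^{1/2}z^{-3/2}\}\norm\Phi_{(z)},\label{f1}\\
\sum_j\big(\lambda_jz+(\lambda_jz)^{3/2}\big)\norm{\Phi_j}_\infty\le C\norm\Phi_{(z)},\label{f2}\\
\norm\Phi_{(z)}\le C(1+\lambda_jz)^{3/2}\norm\Phi_\infty\quad\text{if $\Phi$ is a $j$-block}.\label{f3}
\end{gather}
We call a weight $\nu>0$ \emph{admissible} if $\nu(z)\le\nu(s)\max\{z/s,(s/z)^{1/4}\}$ for all $z,s>0$. We call it \emph{slow} if the stronger bound $\nu(z)\le\nu(s)\max\{z/s,s/z\}^{1/4}$ holds. For measurable $f(x,z)$, continuous in $x$, define
\[
\norm f_{Y_\nu}=\int_0^\infty\nu(z)\norm{f(\cdot,z)}_{(z)}dz,\qquad \norm f_X=\norm f_{Y_1}+\sup_{x,z}z|f(x,z)| .
\]
Let $X$ be the Banach space of real continuous functions on $\R\times(0,\infty)$ with $\norm f_X<\infty$. We shall look for $f=w_z$ in $X$. We also use
\[
N_f(h)=\int_0^\infty z\norm{\delta_hf(\cdot,z)}_\infty dz,\qquad \langle\Phi\rangle_\nu=\sum_j\nu(\lambda_j^{-1})\lambda_j\norm{\Phi_j}_\infty .
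\]
Since $\mu_j\le\lambda_j$, we have $\norm\Phi_\cB\le\langle\Phi\rangle_1$.

\begin{lem}\label{Ltr}
If $\nu$ is slow, then $N_f(h)\le C|h|^{1/3}\nu(|h|^{1/3})^{-1}\norm f_{Y_\nu}$. If also $\norm{\delta_h\Phi}_\infty\le N_f(h)+N_{\tilde f}(h)$ for all $h$, then $\langle\Phi\rangle_\nu\le C\norm f_{Y_\nu}+C\norm{\tilde f}_{Y_\nu}$.
\end{lem}

\begin{proof}
Let $\chi(t)=\min\{t,t^{-1/2}\}$. By \eqref{f1},
\[
N_f(h)\le C|h|^{\frac13}\int_0^\infty\chi(z|h|^{-\frac13})\norm f_{(z)}dz,\qquad
\lambda_j\int|\varphi_j|N_f\,dh\le C\int_0^\infty\chi(\lambda_jz)\norm f_{(z)}dz .
\]
For slow $\nu$ we have $\nu(\rho)\chi(z/\rho)\le\nu(z)\min\{(z/\rho)^{3/4},(z/\rho)^{-1/4}\}$. The choice $\rho=|h|^{1/3}$ gives the first claim. For the second, take $\rho=\lambda_j^{-1}$, use \eqref{blockdiff} and sum in $j$.
\end{proof}

We next study $u|_{y=M}$ as a function of the vorticity profile. Let $\cP_K$ be the convex set of $w\in C^1(0,\infty)$ with
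\[
K^{-1}\le1+w\le K,\qquad z|w'|\le K,\qquad w(\infty)=0 .
\]
For $0<M<\infty$, define $Z=Z_M(w)$ by $\int_0^Z\sigma^{-1}dz=M$. In view of \eqref{vm}, put
\[
\cD_M(w)=\int_0^Z\frac w\sigma\,dz,\qquad
\ell_M(w)\eta=\int_0^Z\Big(\frac\eta\sigma-\frac{(w-w(Z))\,Q\eta}{2\sigma^3}\Big)dz .
\]
Define $\ell_\infty$ by the same formula with $Z=\infty$ and $w(Z)=0$. Write $|\eta|_1=\int_0^\infty z|\eta'|dz$.

\begin{lem}\label{Lprof}
Let $w,\tilde w\in\cP_K$ and $d=\norm{w-\tilde w}_\infty$. For $0<M<\infty$,
\begin{gather}
|w(Z_M(w))-\tilde w(Z_M(\tilde w))|\le C_Kd,\label{p1}\\
\cD_M(\tilde w)-\cD_M(w)=\int_0^1\ell_M\big(w+t(\tilde w-w)\big)(\tilde w-w)\,dt.\label{p2}
\end{gather}
If $\eta(\infty)=0$ and $|\eta|_1<\infty$, then
\begin{gather}
|\ell_M(w)\eta-\ell_M(\tilde w)\eta|\le C_Kd\,|\eta|_1\qquad(0<M\le\infty),\label{p3}\\
|\ell_M(w)\eta-\ell_\infty(w)\eta|\le C_K\int_{M/K}^\infty z|\eta'|dz+C_K|\eta|_1\sup_{z\ge M/K}|w| .\label{p4}
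\end{gather}
\end{lem}

\begin{proof}
Both $\sigma$ and $Z/M$ lie in $[K^{-1/2},K^{1/2}]$, and $|\sigma-\tilde\sigma|\le C_Kd$. From $\int_Z^{\tilde Z}\tilde\sigma^{-1}=\int_0^Z(\sigma^{-1}-\tilde\sigma^{-1})$ we get $|Z-\tilde Z|\le C_KMd$. Together with $z|w'|\le K$, this gives \eqref{p1}.

Along a segment $w+t\eta$ in $\cP_K$,
\[
\p_t\frac1\sigma=-\frac{Q\eta}{2\sigma^3},\qquad \frac{\p_tZ}{\sigma(Z)}=\int_0^Z\frac{Q\eta}{2\sigma^3}\,dz .
\]
Hence $\p_t\cD_M(w+t\eta)=\ell_M(w+t\eta)\eta$, which gives \eqref{p2}.

Now let $\eta=-\int_z^\infty\eta'$. By Fubini's theorem,
\[
\int_0^\infty(|\eta|+|Q\eta|)\,dz+\sup_zz(|\eta|+|Q\eta|)\le6|\eta|_1 .
\]
Below $\min\{Z,\tilde Z\}$, the two integrands in \eqref{p3} differ by at most $C_Kd(|\eta|+|Q\eta|)$, by \eqref{p1}. Between $Z$ and $\tilde Z$ each is at most $C_K|\eta|_1/M$. This proves \eqref{p3}. Finally, \eqref{p4} follows from
\[
\ell_\infty(w)\eta-\ell_M(w)\eta=\int_Z^\infty\Big(\frac\eta\sigma-\frac{w\,Q\eta}{2\sigma^3}\Big)dz-w(Z)\int_0^Z\frac{Q\eta}{2\sigma^3}dz .\qedhere
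\]
\end{proof}

Let $\cW_K$ be the set of $w(x,z)$ such that $w$ and $f=w_z$ are continuous for $z>0$, $w(x,\cdot)\in\cP_K$ for all $x$, and $N_f(h)<\infty$ for all $h$. For such $w$ and $0<M\le\infty$, put
\[
D_M[w](x)=\cD_M(w(x,\cdot))-\cD_M(w(0,\cdot)),\qquad Jf(x)=-\int_0^\infty\min\{z,M\}\big(f(x,z)-f(0,z)\big)dz .
\]
Here $D_\infty[w]$ means $\lim_{M\to\infty}D_M[w]$, which exists by \eqref{p2} and \eqref{p4}. The nonlinear terms of the problem are
\[
g[w]=(\sigma-1)f,\qquad R[w]=D_M[w]-Jf .
\]
We write $|w|_*=\sup_z\norm{w(\cdot,z)}_{(z)}$.

\begin{prop}\label{Pnl}
For $w\in\cW_K$,
\begin{equation}\label{Rpt}
|\delta_hR[w](x)|\le C_K\norm w_\infty\int_0^\infty z|\delta_hf(x,z)|\,dz .
\end{equation}
If $w,\tilde w\in\cW_2$, $|w|_*,|\tilde w|_*\le\frac18$, and $\nu$ is slow, then
\begin{equation}\label{nl}
\norm{g[w]-g[\tilde w]}_{Y_\nu}+\langle R[w]-R[\tilde w]\rangle_\nu\le C|w|_*\norm{f-\tilde f}_{Y_\nu}+C|w-\tilde w|_*\norm{\tilde f}_{Y_\nu}.
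\end{equation}
The bound for $g$ holds for every weight, and also with $X$ in place of $Y_\nu$.
\end{prop}

\begin{proof}
An integration by parts gives $\delta_hJf=\int_0^M\delta_hw\,dz=\ell_M(0)\delta_hw$. By \eqref{p2}, and \eqref{p4} if $M=\infty$,
\[
\delta_hR[w]=\int_0^1\big(\ell_M(w^t)-\ell_M(0)\big)\delta_hw\,dt,\qquad w^t=w+t\delta_hw .
\]
So \eqref{Rpt} follows from \eqref{p3}. For $R[w]-R[\tilde w]$ the integrand is
\[
\big(\ell_M(w^t)-\ell_M(0)\big)\delta_h(w-\tilde w)+\big(\ell_M(w^t)-\ell_M(\tilde w^t)\big)\delta_h\tilde w .
\]
By \eqref{p3} it is bounded by $C\norm w_\infty N_{f-\tilde f}(h)+C\norm{w-\tilde w}_\infty N_{\tilde f}(h)$. Lemma \ref{Ltr} gives the bound for $R$.

For $s\le z$ we have $\norm\cdot_{(z)}\le(z/s)^{3/2}\norm\cdot_{(s)}$. Therefore
\[
\norm{Qw(\cdot,z)}_{(z)}\le\frac2{z^2}\int_0^zs\,(z/s)^{3/2}ds\;|w|_*=4|w|_*\le\tfrac12 .
\]
Expanding the square root in a power series, we obtain $\norm{\sigma-1}_{(z)}\le4|w|_*$ and $\norm{\sigma-\tilde\sigma}_{(z)}\le4|w-\tilde w|_*$. The bounds for $g$ follow from $g[w]-g[\tilde w]=(\sigma-1)(f-\tilde f)+(\sigma-\tilde\sigma)\tilde f$.
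\end{proof}

\section{The solvability of the linear system}

With $g=g[w]$, each frequency piece of \eqref{beq} has the form
\begin{equation}\label{lin}
w_z+g=p+\int_0^zs\,w_x\,ds ,
\end{equation}
where $p$ is the corresponding piece of $P'$. As in \cite{DWWZ}, we pair $\Ai$ with $\sqrt3\Ai+\Bi$. Let $\beta$ be the multiple of the latter with $\beta(0)=1$. Then $\alpha$ and $\beta$ solve Airy's equation, and
\[
\alpha'(0)=1,\qquad\beta'(0)=\beta''(0)=0,\qquad \alpha'\beta-\alpha\beta'=1 .
\]
For $|\arg\zeta|\le\pi/4$ and $k=0,1$, the expansions in \cite[\S9.7]{NIST} give
\[
|\alpha^{(k)}(\zeta)|\,e^{\frac23\operatorname{Re}\zeta^{3/2}}+|\beta^{(k)}(\zeta)|\,e^{-\frac23\operatorname{Re}\zeta^{3/2}}\le C(1+|\zeta|)^{\frac k2-\frac14}.
\]
If $\xi$ lies in the complex disc of radius $|\xi_0|/2$ about a real $\xi_0\ne0$, then $|\arg\kappa|<\pi/4$, so $\operatorname{Re}\kappa^{3/2}\ge c|\kappa|^{3/2}$. We apply Cauchy's estimate in these discs, and then \eqref{mult}. For $0\le s\le z$ and $k,l\in\{0,1\}$, the norm of $\alpha^{(k)}(\kappa z)\beta^{(l)}(\kappa s)$ on $j$-blocks is thus at most
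\begin{equation}\label{airy}
C\min\{1,\lambda_js\}^{2l}(1+\lambda_jz)^{\frac k2-\frac14}(1+\lambda_js)^{\frac l2-\frac14}e^{-c\lambda_j^{3/2}(z^{3/2}-s^{3/2})} .
\end{equation}
The case $s=l=0$ bounds $\alpha^{(k)}(\kappa z)$ alone. Define
\[
G(z,s)=\kappa\,\alpha'(\kappa\max\{z,s\})\,\beta'(\kappa\min\{z,s\}).
\]

\begin{lem}\label{Lrep}
Let $p$, $w(\cdot,z)$ and $g(\cdot,z)$ be $j$-blocks. Assume that $w$, $zw_z$ and $zg$ are bounded and continuous on $\R\times(0,\infty)$. Then \eqref{lin} implies
\begin{equation}\label{rep}
w_z+g=\alpha'(\kappa z)p+\int_0^\infty G(z,s)g(\cdot,s)\,ds .
\end{equation}
The converse holds if $w\to0$ as $z\to\infty$.
\end{lem}

\begin{proof}
Put $\theta=w_z+g$. Then \eqref{lin} says that $\theta_z=z\kappa^3w$ and $\theta|_{z=0}=p$. Assume this, and set
\[
W_1=\alpha(\kappa z)\theta-\kappa\alpha'(\kappa z)w,\qquad W_2=\beta(\kappa z)\theta-\kappa\beta'(\kappa z)w .
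\]
Airy's equation gives $\p_zW_1=\kappa\alpha'(\kappa z)g$ and $\p_zW_2=\kappa\beta'(\kappa z)g$. Also $W_1\to0$ as $z\to\infty$ by \eqref{airy}, and $W_2\to p$ as $z\to0$. Hence
\begin{equation}\label{W}
W_1=-\int_z^\infty\kappa\alpha'(\kappa s)g\,ds,\qquad W_2=p+\int_0^z\kappa\beta'(\kappa s)g\,ds .
\end{equation}
Since $\theta=\alpha'(\kappa z)W_2-\beta'(\kappa z)W_1$, we obtain \eqref{rep}.

Conversely, assume \eqref{rep}. Define $W_1,W_2$ by \eqref{W} and let $\tilde w=\kappa^{-1}(\alpha(\kappa z)W_2-\beta(\kappa z)W_1)$. Differentiation gives $\tilde w_z=\theta-g=w_z$ and $\theta_z=z\kappa^3\tilde w$. Moreover $\theta\to p$ as $z\to0$. By \eqref{airy}, for $z\ge1$ the kernel acting on $g$ in the formula for $\tilde w$ has norm at most $C_j\min\{1,s\}^2e^{-c_j|z-s|}$. Since $sg$ is bounded, $\tilde w\to0$ as $z\to\infty$. Thus $\tilde w=w$, and \eqref{lin} holds.
\end{proof}

Define
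\[
\cG g(\cdot,z)=\sum_j\int_0^\infty G(z,s)g_j(\cdot,s)\,ds,\qquad \cL g=\cG g-g .
\]

\begin{prop}\label{PG}
For admissible $\nu$ we have $\norm{\cG g}_{Y_\nu}\le C\norm g_{Y_\nu}$. Also $\norm{\cG g}_X\le C\norm g_{Y_1}$. In each case the series converges absolutely in the norm on the left.
\end{prop}

\begin{proof}
By \eqref{airy}, the norm of $G(z,s)$ on $j$-blocks is at most $C\lambda_jk(\lambda_jz,\lambda_js)$, where
\[
k(z,s)=\min\{1,z,s\}^2(1+z)^{1/4}(1+s)^{1/4}e^{-c|z^{3/2}-s^{3/2}|}.
\]
We claim that
\begin{equation}\label{schur}
\int_0^\infty\max\Big\{\frac zs,\Big(\frac sz\Big)^{1/4}\Big\}(1+z)^{3/2}k(z,s)\,dz+\sup_zz\,k(z,s)\le C(s+s^{3/2}).
\end{equation}
If $s\le1$, then $k\le C\min\{z,s\}^2e^{-cz}$. So the integrand is at most $Csz(1+z)^{3/2}e^{-cz}$, and $zk\le Cs^2$. If $s\ge1$, put $t=|z-s|$. Then $|z^{3/2}-s^{3/2}|\ge t\sqrt s$, and $(1+z)/(1+s)$ lies between $(1+t)^{-1}$ and $1+t$. So the integrand is at most $Cs^2(1+t)^3e^{-ct\sqrt s}$, and $zk\le Cs^{3/2}$. This proves \eqref{schur}.

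By \eqref{f3} and \eqref{schur}, the $Y_\nu$ norm of the $j$th term of $\cG g$ is at most
\[
C\int_0^\infty\nu(s)\big(\lambda_js+(\lambda_js)^{3/2}\big)\norm{g_j(\cdot,s)}_\infty ds .
\]
With $\nu=1$ the same quantity bounds its $X$ norm. Now sum in $j$ using \eqref{f2}.
\end{proof}

We turn to the symbol of the interaction.

\begin{lem}\label{Lm}
For $M\in(0,\infty]$ we have $|m_M|\ge\frac12$ and $|m_M-1|+|\xi m_M'|\le C|\xi|^{4/3}$. For $M\ge1$ we have $|m_M|\ge c(1+|\xi|)^{4/3}$.
\end{lem}

\begin{proof}
Since $m_M(-\xi)=\overline{m_M(\xi)}$, take $\xi>0$. Then
\[
m_M(\xi)=1+\frac{\xi^{4/3}e^{i\pi/3}}{|\Ai'(0)|}\,I(M\xi^{1/3}),\qquad I(\rho)=\int_0^\rho\Ai(e^{i\pi/6}s)\,ds .
\]
The functions $I$ and $\rho I'$ are bounded, which gives the upper bound. By \cite[(9.6.1), (10.32.10)]{NIST} and continuity,
\[
\Ai(\zeta)=\frac{\Ai(0)}{\Gamma(1/3)}\int_0^\infty t^{-2/3}e^{-t-\zeta^3/(9t)}dt,\qquad|\arg\zeta|\le\frac\pi6 .
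\]
Consequently
\[
\operatorname{Im}I(\rho)=-\frac{\Ai(0)}{\Gamma(1/3)}\int_0^\infty t^{-2/3}e^{-t}\int_0^\rho\sin\frac{s^3}{9t}\,ds\,dt<0 .
\]
Indeed, the inner integral is a positive multiple of $\int_0^{\rho^3/(9t)}v^{-2/3}\sin v\,dv$, which is positive because $v^{-2/3}$ decreases. Moreover $I(\rho)/\rho\to\Ai(0)$ as $\rho\to0$, and $I(\infty)=\frac13e^{-i\pi/6}$. Hence $|I(\rho)|\ge c\min\{\rho,1\}$, and $\arg(m_M-1)\in(-\frac{2\pi}3,\frac\pi3)$. The latter implies $|m_M|\ge\frac12(1+|m_M-1|)$. Both lower bounds follow.
\end{proof}

From now on $M\in[1,\infty]$. Define
\[
\cS\Phi(\cdot,z)=\sum_j\alpha'(\kappa z)\frac{i\xi|\xi|}{m_M}\Phi_j .
\]
By \eqref{mult}, \eqref{airy} and Lemma \ref{Lm}, the $j$th term is bounded by $C\lambda_je^{-c\lambda_jz}\mu_j\norm{\Phi_j}_\infty$. With \eqref{f3} this gives, for admissible $\nu$,
\begin{equation}\label{S}
\norm{\cS\Phi}_{Y_\nu}\le C\sum_j\nu(\lambda_j^{-1})\mu_j\norm{\Phi_j}_\infty,\qquad \norm{\cS\Phi}_X\le C\norm\Phi_\cB .
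\end{equation}
Since $(1+\lambda_j^{-1})\mu_j\le2\min\{2^{j/3},2^{4j/3}\}$, it follows that
\begin{equation}\label{S2}
\norm{\cS\Phi}_{Y_{1+z}}\le C\min\big\{\langle\Phi\rangle_1,\norm{\Phi'}_\infty\big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The bounds on $m_M$ are in Lemma \ref{Lm}. Put $f^\lin=-\cS F$. Termwise integration shows that $\omega^\lin(\cdot,y)=-\int_y^\infty f^\lin dz$. The estimates now follow from \eqref{S} and \eqref{S2}.
\end{proof}

\section{Existence and uniqueness of classical solutions}

Let $w\in\cW_2$ with $|w|_*\le\frac18$, and let $f=w_z$ have finite $Y_\nu$ norm for some slow $\nu$. Set
\[
g=g[w],\qquad E=R[w]+J\cL g,\qquad \cT_Ff=\cL g+\cS(E-F).
\]
Since $\norm{\delta_hJ\cL g}_\infty\le N_{\cL g}(h)$, Lemma \ref{Ltr} and Propositions \ref{Pnl} and \ref{PG} give
\begin{equation}\label{tame}
\norm{\cL g}_{Y_\nu}+\langle E\rangle_\nu\le C|w|_*\norm f_{Y_\nu},\qquad \norm{\cL g}_X\le C|w|_*\norm f_X .
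\end{equation}

The map $\cT_F$ encodes the pressure law in the following way. Suppose that
\begin{equation}\label{fj}
f_j=\alpha'(\kappa z)P_j'+(\cL g)_j\qquad\text{for all }j,
\end{equation}
and that $A+F-D_M[w]$ is constant. We have $-i\xi\int_0^\infty\min\{z,M\}\alpha'(\kappa z)dz=(1-m_M)/|\xi|$. Integrating \eqref{fj} against $-\min\{z,M\}$ therefore gives $A_j+F_j=|\xi|^{-1}(1-m_M)P_j+E_j$. Under these assumptions,
\begin{equation}\label{law}
P_j=|\p_x|A_j\quad\Longleftrightarrow\quad P_j=\frac{|\xi|}{m_M}(E_j-F_j).
\end{equation}

To $f\in X$ we associate $w=-\int_z^\infty f\,ds$. Then $|w|_*\le\norm f_X$, because $\norm\cdot_{(z)}$ increases with $z$. So $\cT_F$ is defined on the ball $X_r=\{\norm f_X\le r\}$ for $r\le\frac18$.

\begin{prop}\label{Pfix}
There is an absolute $r\in(0,\frac18]$ such that fixed points $f=\cT_Ff$ and $\tilde f=\cT_{\tilde F}\tilde f$ in $X_r$ satisfy
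\begin{equation}\label{stab}
\norm{f-\tilde f}_X\le C\norm{F-\tilde F}_\cB .
\end{equation}
If $\norm F_\cB$ is below an absolute constant, then $\cT_F$ has a unique fixed point in $X_r$, and
\begin{equation}\label{fixest}
\norm f_X\le C\norm F_\cB,\qquad\norm{f-f^\lin}_X\le C\norm F_\cB^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{nl}, Lemma \ref{Ltr}, Proposition \ref{PG} and \eqref{S},
\[
\norm{\cT_Ff-\cT_{\tilde F}\tilde f}_X\le C\big(\norm f_X+\norm{\tilde f}_X\big)\norm{f-\tilde f}_X+C\norm{F-\tilde F}_\cB .
\]
Also $\cT_F0=f^\lin$. Choose $r$ with $2Cr\le\frac12$ and apply the contraction principle.
\end{proof}

The next two propositions concern arbitrary classical solutions. We use interior Schauder theory in the following form; see \cite[Chapter 3, Theorems 5 and 10]{Fri} and \cite[Chapter IV, Theorem 10.1]{LSU}. Let $v$ be a classical solution of $v_x=av_{zz}+a_1v_z$ in a rectangle. Assume that $a$ is bounded below by a positive constant, and that $a,a_1$ are H\"older continuous with exponents $\frac12$ in $z$ and $\frac14$ in $x$. On a smaller rectangle, $v,v_z,v_{zz},v_x$ then lie in the same H\"older class, and $v_z$ is $\frac34$-H\"older in $x$. All these norms are at most $C\sup|v|$, with $C$ depending only on the rectangles and the bounds for the coefficients. If $\p_za$ and $\p_za_1$ are also H\"older continuous, the equation may be differentiated in $z$ classically.

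\begin{prop}\label{Preg}
For a classical solution with $K^{-1}\le U_y\le K$, put $\e=\norm\omega_\infty$. Then
\[
\norm{\delta_hP}_\infty\le C_K\e|h|^{2/3},\qquad |w|_*+\sup_zz\norm{f(\cdot,z)}_{(z)}\le C_K\e,\qquad N_f(h)\le C_K\e|h|^{1/3}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} H\"older continuity of $P$ and $\sigma$.

From $z\p_zQw=2(w-Qw)$ we get $|\sigma_z|\le C_K/z$. Given $z\ge0$ and $\rho>0$, let $\chi\ge0$ be a smooth function supported in $(z+\rho,z+2\rho)$ with $\int\chi=1$ and $\int|\chi'|\le C/\rho$. By \eqref{beq},
\[
\Big|\frac d{dx}\int b\chi\,ds\Big|=\Big|\int w\,\p_s(\sigma\chi)\,ds\Big|\le\frac{C_K\e}\rho,\qquad
\Big|b(x,z)-\int b\chi\,ds\Big|\le C\e\rho(z+\rho).
\]
Taking $\rho=\min\{|h|^{1/3},(|h|/z)^{1/2}\}$, we find
\[
|\delta_hb(x,z)|\le C_K\e\big(|h|^{2/3}+(|h|z)^{1/2}\big).
\]
The case $z=0$ is the bound for $P$. Since $\sigma^2=1+2(b-P)/z^2$, we also get $|\delta_h\sigma|\le C_K(|h|/z^3)^{1/2}$ for $|h|\le z^3$.

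\textbf{Step 2.} Interior estimates.

Fix $x_0\in\R$ and $z_0>0$. On $(-2,2)\times(\frac12,2)$ consider
\[
\tilde b(x,z)=z_0^{-2}\big(b(x_0+z_0^3x,z_0z)-P(x_0)\big),\qquad (\tilde w,\tilde\sigma)(x,z)=(w,\sigma)(x_0+z_0^3x,z_0z).
\]
Then $|\tilde b|\le C_K\e$ and $\tilde b_x=\tilde\sigma\,\p_z(\tilde b_z/z)$. By Step 1 the H\"older norm of $\tilde\sigma$ is at most $C_K$. Schauder's estimate bounds the interior H\"older norm of $\tilde w=\tilde b_z/z$, hence that of $\tilde\sigma_z=(1+\tilde w-\tilde\sigma^2)/(z\tilde\sigma)$. So $\tilde w$ is a classical solution of $z\tilde w_x=\tilde\sigma\tilde w_{zz}+\tilde\sigma_z\tilde w_z$, and the estimate applies to it too. Scaling back,
\[
z|f|\le C_K\e,\qquad |\delta_hw|+z|\delta_hf|\le C_K\e\min\{1,|h|/z^3\}^{3/4}.
\]
Integration in $h$ gives the second claim, and integration in $z$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
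By Proposition \ref{Preg}, $w\in\cW_{K'}$ with $K'$ depending only on $K$. By \eqref{vm}, $A+F$ differs from $D_M[w]=Jf+R[w]$ by a constant. So \eqref{Rpt} gives $\norm{\delta_h(A+F)}_\infty\le C_K\e|h|^{1/3}$. By \eqref{blockdiff} and the pressure law,
\[
\norm{A_j+F_j}_\infty\le C_K\e2^{-j/3},\qquad\norm{A_j}_\infty\le C2^{-j}\norm{P_j}_\infty\le C_K\e2^{-5j/3}.
\]
Hence $\mu_j\norm{F_j}_\infty\le C_K\e$.
\end{proof}

\begin{prop}\label{Papr}
There is an absolute $\e_1>0$ with the following property. If $\norm F_\cB<\infty$ and a classical solution satisfies $\norm\omega_\infty\le\e_1$, then $f=w_z$ belongs to $X$, $f=\cT_Ff$, and $\norm f_X\le C\norm F_\cB$.
\end{prop}

\begin{proof}
For small $\e_1$, Proposition \ref{Preg} gives $w\in\cW_2$ and $|w|_*\le C\e_1\le\frac18$. It also gives $\norm f_{Y_{\nu_n}}<\infty$ for the slow weights
\[
\nu_n(z)=\min\{1,(nz)^{1/4},(n/z)^{1/4}\},\qquad n\ge1 .
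\]
Apply $\Delta_j$ to \eqref{beq}. Lemma \ref{Lrep} yields \eqref{fj}, and then \eqref{law} yields
\[
(f+g)_j=\int_0^\infty G(z,s)g_j\,ds+\alpha'(\kappa z)\frac{i\xi|\xi|}{m_M}(E_j-F_j).
\]
For fixed $z$ we have $f+g=b_x$ and $\norm{\delta_hb}_\infty=O(1+|h|^{2/3})$. So we may sum in $j$, and we obtain $f=\cT_Ff$ for almost every $z$. By \eqref{S} and \eqref{tame},
\[
\norm f_{Y_{\nu_n}}\le C\e_1\norm f_{Y_{\nu_n}}+C\norm F_\cB .
\]
For small $\e_1$ we absorb the first term and let $n\to\infty$. This gives $\norm f_{Y_1}<\infty$, so $f\in X$. The same bounds in $X$ give $\norm f_X\le C\e_1\norm f_X+C\norm F_\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $\e_0$ small compared with $r$ and $\e_1$. Let $f$ be the fixed point of Proposition \ref{Pfix}, and let $w=-\int_z^\infty f\,ds$.

\smallskip
\textbf{Step 1.} Decay in $z$.

The weight $\nu=\min\{1+z,n\}$ is admissible, bounded, and at least $1$. We have $f-f^\lin=\cL g+\cS E$. Propositions \ref{Pnl} and \ref{PG}, together with \eqref{S2} and \eqref{tame}, give
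\[
\norm{f-f^\lin}_{Y_\nu}\le C\norm f_X\norm f_{Y_\nu},\qquad \norm{f^\lin}_{Y_\nu}\le C\norm{F'}_\infty .
\]
Absorbing and letting $n\to\infty$, we obtain
\begin{equation}\label{decay}
\norm f_{Y_{1+z}}\le C\norm{F'}_\infty,\qquad\norm{f-f^\lin}_{Y_{1+z}}\le C\norm F_\cB\norm{F'}_\infty .
\end{equation}

\textbf{Step 2.} Regularity in $x$.

For some $\gamma\in(0,\frac13)$ we have $\norm{F_j}_\infty\le C_F2^{-j(1+\gamma)}$ for all $j$. Hence
\[
\norm{\delta_hF}_\cB\le C_F\sum_j2^{-j(\frac23+\gamma)}\min\{1,2^j|h|\}\le C_F|h|^{\frac23+\gamma}.
\]
The fixed-point problem is translation invariant, since $\cS$ annihilates constants. So \eqref{stab} gives $\norm{\delta_hf}_X\le C_F|h|^{2/3+\gamma}$. Write $f_j=\sum_{|k-j|\le1}\int\varphi_k(h)\,\delta_hf_j\,dh$. Applying \eqref{f2} to $f$ and to $\delta_hf$, we find
\[
\int_0^\infty z\norm{f_j(\cdot,z)}_\infty dz\le C_F\min\{2^{-j/3},2^{-j(1+\gamma)}\}.
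\]
The right side is summable against $2^j$. By Bernstein's inequality, $f(\cdot,z)\in C^1$ for almost every $z$, and $\int_0^\infty z\norm{f_x}_\infty dz<\infty$. It follows that $w_x$ is continuous for $z>0$, and
\begin{equation}\label{wx}
\int_0^\infty\big(\norm{w_x}_\infty+\norm{Qw_x}_\infty\big)dz<\infty,\qquad \lim_{z\to0}z\norm{Qw_x(\cdot,z)}_\infty=0 .
\end{equation}

\textbf{Step 3.} Construction of the solution.

Let $\Pi^j=|\xi|m_M^{-1}(E_j-F_j)$. By Lemma \ref{Lm},
\begin{equation}\label{Pj}
\sum_j2^{2j/3}\norm{\Pi^j}_\infty\le C\norm{E-F}_\cB<\infty .
\end{equation}
So $P=\sum_j(\Pi^j-\Pi^j(0))$ is $\frac23$-H\"older continuous, and $P_j=\Pi^j$. The equation $f=\cT_Ff$ now gives \eqref{fj}. Define $b$ as in \eqref{beq}. The converse part of Lemma \ref{Lrep} gives $(\sigma f)_j=\p_xb_j$. Since $\sigma f=\cG g+\cS(E-F)$ is the sum of its pieces, $b_x=\sigma f$ as distributions in $x$, for every $z>0$. By \eqref{wx}, $P\in C^1$ and
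\[
\sigma f=P'+\int_0^zs\,w_x\,ds .
\]
As $f\in Y_1$, the functions $w$ and $\sigma$ are continuous up to $z=0$. By the last identity, so is $f$.

By \eqref{wx}, the functions $y=\int_0^z\sigma^{-1}ds$ and $z\sigma$ are $C^1$ on $\R\times[0,\infty)$. Their $z$-derivatives are $1/\sigma$ and $(1+w)/\sigma$. So $(x,z)\mapsto(x,y)$ is a $C^1$ diffeomorphism of the closed half-plane. Put $U(x,y)=z\sigma$ and $V=-\psi_x$. Then $U\in C^1$, $U_y=1+w$, $U_{yy}=\sigma f$ and $\psi=z^2/2$. By Lemma \ref{Lvm} the momentum equation holds.

By \eqref{vm},
\begin{equation}\label{uw}
\sup_y|\omega(x,y)|\le\int_0^\infty|f(x,z)|dz,\qquad \sup_y|u(x,y)|\le C\int_0^\infty z|f(x,z)|dz .
\end{equation}
By \eqref{decay}, $\omega$ tends to zero and $u$ converges as $y\to\infty$, uniformly in $x$. Set $A=u|_{y=M}-F$. Then \eqref{law} gives $P_j=|\p_x|A_j$, so we have a classical solution.

\smallskip
\textbf{Step 4.} Estimates and uniqueness.

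The bounds for $\omega$ and $u$ follow from \eqref{fixest}, \eqref{decay} and \eqref{uw}. In particular $\norm\omega_\infty\le\e_1$. Since $|\log(z/y)|\le C\norm w_\infty$,
\[
|\omega(x,y)-\omega^\lin(x,y)|\le|w(x,z)-w(x,y)|+\norm{f-f^\lin}_X\le C\norm F_\cB^2 .
\]
By \eqref{p2} and \eqref{p3}, $|\cD_M(w)-\int_0^Mw\,dz|\le C\norm w_\infty|w|_1$, uniformly in $M<\infty$. With \eqref{decay} this gives the bound for $A-A^\lin$, also in the limit $M=\infty$.

By Proposition \ref{Papr}, any classical solution with $\norm\omega_\infty\le\e_1$ gives a fixed point of $\cT_F$ of norm at most $C\e_0\le r$. That fixed point is $f$, and it determines $U$, $A$ and $P'$. This proves (i).

\smallskip
\textbf{Step 5.} The pressure law and the limits in $x$.

Let $F$ be bounded. Then $A$ is bounded, so $\norm{P_j}_\infty\le C2^j\norm A_\infty$. Together with \eqref{Pj}, this shows that $\sum_jP_j$ converges uniformly and that $A\in C^{1,2/3}$. Normalize $P=\sum_jP_j$. An integration by parts gives
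\[
\frac1\pi\,{\rm p.v.}\!\int_\R\frac{A'(\zeta)}{x-\zeta}d\zeta=\frac1\pi\int_0^\infty\frac{2A(x)-A(x+h)-A(x-h)}{h^2}\,dh .
\]
The operator on the right acts on each $A_j$ as $|\p_x|$. On $A-\sum_{j\ge-n}A_j$ it gives $O(2^{-n}\norm A_\infty)$. Hence both sides equal $P$.

Now let $F\to0$ as $x\to-\infty$; the other end is treated in the same way. Then $F_j\to0$ for each $j$. Consider the elements of $X_r$ that tend to zero as $x\to-\infty$ for every $z$. They form a closed set containing $0$. For such an element, dominated convergence shows successively that $g$, $\cL g$, $\delta_hE$, $E_j$ and $\cS(E-F)$ tend to zero; here we use \eqref{Rpt} and \eqref{blockdiff}. So the set is invariant under $\cT_F$ and contains the fixed point. By \eqref{decay} and \eqref{uw}, $u$, $\omega$ and $A$ tend to zero. So does each $P_j$, and hence $P$. This proves (ii).

\smallskip
\textbf{Step 6.} Dependence on $F$ and $M$.

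Apply \eqref{p1} with an arbitrary height $y$ in place of $M$. It gives
\[
\norm{\omega-\tilde\omega}_\infty\le C\norm{w-\tilde w}_\infty\le C\norm{f-\tilde f}_X .
\]
The first claim of (iii) then follows from \eqref{stab}.

Let $u,w,f$ now belong to the solution with height $\infty$. That solution also solves \eqref{TD} with height $M$ for the wall $\tilde F=F+u|_{y=M}-u|_{y=\infty}$. By \eqref{p2} and \eqref{p4},
\[
\norm{\delta_h(\tilde F-F)}_\infty\le CN_{f\mathbf 1_{\{z>M/2\}}}(h)+CN_f(h)\sup_{x,\ z\ge M/2}|w| .
\]
Lemma \ref{Ltr} and \eqref{decay} give
\[
\norm{\tilde F-F}_\cB\le C\int_{M/2}^\infty\norm f_{(z)}dz\le CM^{-1}\norm{F'}_\infty .
\]
By Proposition \ref{Papr}, $f\in X_r$ is a fixed point of $\cT_{\tilde F}$ for the height $M$. So \eqref{stab} gives the second claim.
\end{proof}

\section{Rigidity of the Couette flow}

\begin{proof}[Proof of Theorem \ref{T4}]
Constants may now depend on the solution. Since $U$ may change sign, we regard $z=\sqrt{2\psi}$ and $\sigma=U/z=z_y$ as functions of $(x,y)$. They are $C^1$ for $y>0$.

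\smallskip
\textbf{Step 1.} The identity.

Put
\[
\cE=\frac{(U-z)^2}{2z}=\frac z2(\sigma-1)^2,\qquad\Theta=(\sigma-1)\omega-\tfrac13(\sigma-1)^2(\sigma+2).
\]
Differentiating $U=z\sigma$ gives $\omega=\sigma^2-1+z\sigma_y$. Hence $\Theta_y=(\sigma-1)U_{yy}+z\sigma_y^2$. Since $(U\p_x+V\p_y)z=0$, the momentum equation gives $(U\p_x+V\p_y)\cE=(\sigma-1)(U_{yy}-P')$. Therefore
\begin{equation}\label{energy}
\p_x(U\cE)+\p_y(V\cE-\Theta)+z\sigma_y^2=-P'\,\p_y(z-y).
\end{equation}

\textbf{Step 2.} Behavior at the wall.

The wall shear $\tau(x)=U_y(x,0)$ is nonnegative, because $\psi>0$. We use the argument of Glaeser's inequality. Fix $(x,y)$ with $y>0$, and let $\eta=\max_{[0,2y]}|U_y(x,\cdot)|>0$. Then $t=-U(x,y)/\eta$ lies in $[-y,y]$, and Taylor's formula gives
\[
0\le\psi(x,y+t)\le\psi(x,y)-\frac{U(x,y)^2}{2\eta}.
\]
Thus $\sigma^2\le\eta$. So $\sigma$ is bounded, and $\sigma\to0$ as $y\to0$ wherever $\tau=0$. Where $\tau>0$, Taylor's formula gives $\sigma\to\sqrt\tau$. In both cases, as $y\to0$,
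\[
V\cE\to0,\qquad\Theta\to\Theta_0:=\tfrac13(\sqrt\tau-1)^2(2\sqrt\tau+1)\ge0 ,
\]
and the convergence is bounded on compact sets of $x$.

\smallskip
\textbf{Step 3.} Behavior for large $y$.

Since $u$ is bounded, $|z^2-y^2|\le Cy$. Hence $z-y$ and $U-z$ are bounded, and
\[
b:=P+\tfrac12(U^2-z^2)=O(1+z).
\]
Choose $\psi_0$ so large that $\{\psi\ge\psi_0\}$ lies in a half-plane $\{y>y_0\}$ on which $U\ge1$. On $\{\psi\ge\psi_0\}$ we can use $(x,\psi)$ as coordinates. There $b_\psi=\omega$, and the momentum equation reads $b_x=Ub_{\psi\psi}$.

As $x\to-\infty$, $u\to0$ locally uniformly in $y$, because $\omega$ is bounded. So $b\to0$ locally uniformly in $\psi$. Let $B=\sup_x|b(x,\psi_0)|$ and $\eta>0$. Take $\Psi$ large, and then $L$ large. Then $|b|\le B+\eta\psi$ on the parabolic boundary of $[-L,L]\times[\psi_0,\Psi]$, and by the maximum principle also inside. Letting $L\to\infty$, $\Psi\to\infty$ and $\eta\to0$, we see that $b$ is bounded. Since $U-z=2(b-P)/(U+z)$ for large $y$,
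\begin{equation}\label{far}
|U-z|\le\frac C{1+y}.
\end{equation}
In particular, $\sigma\to1$ and $\Theta\to0$ uniformly as $y\to\infty$, and $z-y\to A$ boundedly.

\smallskip
\textbf{Step 4.} Conclusion.

Integrate \eqref{energy} over $\{|x|<L,\ y>\e,\ \psi<\Psi\}$ with $\Psi>\psi_0$. The upper boundary is a streamline, so $(U\cE,V\cE)$ has no flux through it. Let $\e\to0$ and $\Psi\to\infty$. With $\cH(x)=\frac12\int_0^\infty\sigma(U-z)^2dy$, Steps 2 and 3 give
\[
\int_{-L}^L\Big(\Theta_0+\int_0^\infty z\sigma_y^2\,dy\Big)dx=-\big[\cH+PA\big]_{-L}^L+\int_{-L}^LPA'\,dx .
\]
For each $y$ we have $U-z\to0$ as $|x|\to\infty$. By \eqref{far} and dominated convergence, $\cH(\pm L)\to0$. Also $PA\to0$, since $A$ is bounded.

By the pressure law, $P$ differs from the Hilbert transform of $A'\in L^2$ by a polynomial. The polynomial is zero because $P\to0$. The Hilbert transform is skew-adjoint, so $\int_\R PA'dx=0$.

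Letting $L\to\infty$, we conclude that $\sigma_y\equiv0$. Hence $\sigma\equiv1$, $z=y$ and $U=y$. It follows that $V=A=P=0$.
\end{proof}

\end{document}
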